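\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\XX}{\mathbb X}
\newcommand{\EE}{\mathbb E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

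\title{Macroscale models emerge in long thin domains with a sharp, exponentially small, error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonlinear PDE on a long thin domain is commonly modelled by an equation for its mean field. The spectrum of such a PDE typically has no gap, and the extant centre manifold support for the model filters the PDE and assumes that solutions vary slowly. This article removes both the filter and that assumption, and determines how accurate the model can be. Suppose that short waves are linearly damped, and let $\ell$ be the Lipschitz constant of the nonlinearity. We construct a smooth, spatially local, manifold, parametrised by the mean field, that attracts every small solution in the interior of every open domain to within an error $\exp(-K\ell^{-2})$. On the whole space, a closed model tracks solutions for times of order $\ell^{-3}$. Persistent Jordan blocks of size $j$ replace $\ell$ by $\ell^{1/j}$. Reaction--diffusion examples prove that both exponents are optimal for every $j$. In particular, an exact, uniformly attracting, manifold over the mean field need not exist, however small the amplitude and the gradients.
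\end{abstract}

\tableofcontents

\section{Introduction}

Dispersion in a channel, flow in a heat exchanger, and convection near onset are all described in practice by a few amplitudes that vary along the domain. \citet{Roberts15} proposed centre manifold support for such descriptions. His existence and emergence proposition states that, on any open domain where a high derivative of the field has small gradients, there is a $C^N$ centre manifold that attracts nearby solutions exponentially quickly. The proof replaces the derivatives that couple neighbouring cross-sections by low-pass filtered derivatives. For the original PDE the error of the model is a remainder that involves higher derivatives of the unknown solution. \citet{RB17} and \citet{BR21} extended the approach to several long dimensions. The natural question is whether the conclusion holds for the unfiltered PDE and all small solutions and, if not, by how much it fails.

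This article answers that question when short waves are linearly damped. Let solutions have size at most $\eps$, and let $\ell$ be the Lipschitz constant of the nonlinearity at that size. Set $\kappa=\ell^{1/j}$, where the index $j$ measures Jordan blocks in the slow spectrum; $j=1$ whenever there is a single slow mode. There are three results.
\begin{itemize}
\item A $C^N$ manifold over the mean field exists and emerges, in every open domain and whatever the boundary conditions, with an error $\eps\exp(-K\kappa^{-2})$ (Proposition~\ref{thm:main}). Solutions need not vary slowly.
\item On the whole space, an autonomous equation for a band-limited amplitude tracks solutions to similar accuracy for times of order $\kappa^{-3}$ (Proposition~\ref{thm:model}).
\item For every $j$ there is a system for which no closure at all has error below $\eps\exp(-C\kappa^{-2})$, and no model predicts beyond times $C\kappa^{-3}$ (Proposition~\ref{thm:sharp}). So the error cannot be removed.
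\end{itemize}

The approach is to let the boundary between slow and fast modes move. We reconstruct the past of a solution over a time $T$, integrating slow modes backward and fast modes forward. With a fixed boundary and no gap, this Lyapunov--Perron iteration amplifies forcing by a factor $T$. When the boundary sweeps through the spectrum, each mode is near it only for a time $\sqrt T$, and for $j=1$ the factor falls to $\sqrt T$. We may then take $T$ of order $\ell^{-2}$. As in the approach of Roberts, we work locally in space and treat the coupling between neighbouring locales as a forcing. Here the locales are wide windows, so the coupling is small without a filter.

Our manifolds are approximate inertial manifolds in the sense of \citet{FMT88}. On bounded domains, \citet{DT94} obtained exponentially accurate ones from a fixed spectral cut-off; in the present scaling a fixed cut-off corresponds to an error $\exp(-K/\ell)$. On unbounded domains, the Ginzburg--Landau theory gives errors of algebraic order on the natural time scale $1/\ell$ \citep[e.g.]{Eckhaus93,MS95,BS26}. Exact slow manifolds are known when the slow operator has suitable gaps \citep{HK22}, or after the equation is modified to create a gap \citep{KS26}. \citet{Kog26} constructed an exact invariant family of special solutions of a kinetic equation, whereas here the concern is with all small solutions.

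Several ingredients are borrowed. Convex exponential weights in time come from backward uniqueness theory \citep{LP61,AN67}, and the related logarithmic convexity is a standard tool for differences of solutions on attractors \citep[e.g.]{Zelik14}. Carleman weights have been used to obtain contractions in inverse problems \citep[e.g.]{BBE13}. The examples adapt the shift of Fourier modes by which \citet{EKZ13} and \citet{KZ18} excluded inertial manifolds. \citet{KZ19} showed that Jordan blocks alter spectral gap conditions.

Section~\ref{sec:lin} develops the linear theory, with the heat exchanger as an example. Sections~\ref{sec:main} and~\ref{sec:model} treat nonlinear systems, and section~\ref{sec:sh} applies the results to the Swift--Hohenberg PDE. Section~\ref{sec:sharp} proves optimality.

\section{A moving cut-off reconstructs the linear dynamics}
\label{sec:lin}

This section specifies the class of PDEs, and recovers the recent past of a forced linear system from its present mean field.

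Let $\UU$ be a real separable Hilbert space of cross-sectional structures, complexified when needed. For a field $u(x,t)\in\UU$ on an open set $\XX\subset\RR^d$, and an integer $q\ge0$, consider
\begin{equation}
\partial_tu=\fL u+f[u],\qquad
\fL=\sum_{|\alpha|\le q+1}\fL_\alpha\partial_x^\alpha,\qquad
f[u]=f\big((\partial_x^\alpha u)_{|\alpha|\le q}\big).
\label{eq:pde}
\end{equation}
The operator $\fL_0$ generates a strongly continuous semigroup on $\UU$, and the other $\fL_\alpha$ are bounded. The symbol of $\fL$ is $L(k)=\sum\fL_\alpha(ik)^\alpha$. The \emph{mean field} is $c=\Pi u$, for a given bounded projection $\Pi$ on $\UU$ of finite rank. Write $\langle k\rangle=(1+|k|^2)^{1/2}$.

\begin{assumption}\label{ass:lin}
There are $C,\beta>0$, $\theta\in[0,1)$, a bounded open set $\Omega=-\Omega\subset\RR^d$, and a compact set $\Omega_0=-\Omega_0\subset\Omega$, such that for real $k$:
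\begin{itemize}
\item[(a)] $\|e^{tL(k)}\|\le C\min\{1,t^{-\theta}\langle k\rangle^{-q}\}$ for $0<t\le1$;
\item[(b)] $\|e^{tL(k)}\|\le Ce^{-\beta t}$ for $t\ge0$ and $k\notin\Omega_0$;
\item[(c)] for $k\in\overline\Omega$ there is a Riesz projection $P(k)=\overline{P(-k)}$ of $L(k)$, continuous in $k$ and of rank at most $m$, such that $\|e^{tL(k)}(I-P(k))\|\le Ce^{-\beta t}$ for $t\ge0$, and $\Pi$ is injective on the range of $P(k)$.
\end{itemize}
\end{assumption}

In the setting of \citet{Roberts15}, $\Pi$ projects onto the $m$ centre modes of $\fL_0$, and the other modes decay exponentially. Then (c) holds on a small ball $\Omega$ by perturbation. Conditions (a) and (b) say that the PDE is well posed and that shorter waves are damped. These conditions on the linear operator take the place of his condition on the gradients of the solution.

\begin{example}[heat exchanger]\label{eg:he}
In mean and difference variables, the heat exchanger of \citet{Roberts15} has $L(k)=\left[\begin{smallmatrix}0&ik\\ik&-1\end{smallmatrix}\right]$ and $\Pi=\diag(1,0)$. The semigroup is contractive, the eigenvalues are $-\frac12\pm(\frac14-k^2)^{1/2}$, and the eigenvectors become orthogonal as $k\to\infty$. So Assumption~\ref{ass:lin} holds with $q=\theta=0$, $m=1$, $\Omega=(-\frac14,\frac14)$ and $\Omega_0=[-\frac18,\frac18]$. The real parts of the eigenvalues fill $[-1,0]$: there is no spectral gap.
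\end{example}

The projection $P(k)$ extends analytically to a complex neighbourhood of $\overline\Omega$. Call the restriction of $L(k)$ to its range the \emph{slow block}. Fix rates $0<\gamma<\gamma'<\beta'<\beta$.

\begin{definition}\label{def:index}
Consider the eigenvalues $\lambda$ of the slow block at points $k_0\in\overline\Omega$ that satisfy $-\gamma'\le\Re\lambda\le-\gamma$. If none of them splits as $k$ varies through complex values near $k_0$, then the \emph{index} $j\ge1$ is the size of the largest Jordan block they have for such $k$ (and $j=1$ if there are no such eigenvalues). Otherwise, set $j=m$.
\end{definition}

When $d=1$, eigenvalues split only at isolated wavenumbers \citep[\S II.1]{Kato66}. We can then choose $\gamma$ arbitrarily close to $\beta$ so that none splits, and $j=1$ unless a Jordan block persists over an interval of wavenumbers.

Fix an integer $s>d/2$. For fields on $\RR^d$, let $\|\cdot\|$ be the norm of $H^{s+q}$ and $\|\cdot\|'$ that of $H^s$. Constants $C$ depend only on $\fL$, $\Pi$, $s$, the data in Assumption~\ref{ass:lin}, and the rates. For a horizon $T\ge1$ define the convex function
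\[
\varphi(t)=\gamma't+\frac{\gamma'-\gamma}{2T}\,t^2,\qquad -T\le t\le0 .
\]
Then $\gamma\le\varphi'\le\gamma'$ and $-\gamma'|t|\le\varphi(t)\le-\gamma|t|$. For bounded measurable functions of $t\in[-T,0]$ set $\tn v=\sup_te^{\varphi(t)}\|v(t)\|$, and similarly $\tn g'$. Let $\fL^\eta$ be the operator with symbol $L(k+i\eta)$. This section establishes the following proposition.

\begin{proposition}[linear reconstruction]\label{thm:lin}
Under Assumption~\ref{ass:lin} there is $\eta_0>0$ such that, for each $T\ge1$ and $\eta\in\RR^d$ with $|\eta|\le\eta_0$, there is a linear operator $\cG_\eta$ with
\begin{equation}
\tn{\cG_\eta(c,g)}\le CT^{(j-1)/2}\|c\|+CT^{j/2}\tn g'.
\label{eq:Gbound}
\end{equation}
Let $v$ be a mild solution of $\partial_tv=\fL^\eta v+g$ on $[-t_0,0]$, where $0\le t_0\le T$, and extend $v$ and $g$ by zero to earlier times. Then
\begin{equation}
\tn{v-\cG_\eta(\Pi v(0),g)}\le CT^{(j-1)/2}e^{-\gamma t_0}\|v(-t_0)\|.
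\label{eq:Gerror}
\end{equation}
Both estimates also hold for a family of such problems with various $\eta$, each spatial norm being replaced by the root-sum-square over the family.
\end{proposition}

\subsection{Split the spectrum with a small overlap}

Set $P(k)=0$ when $\Re k\notin\Omega$, and define $\mu(\tau,k)=\min\{1,(1+\tau^{-\theta})\langle k\rangle^{-q}\}$, with $\mu(0,k)=1$.

\begin{lemma}\label{lem:split}
There is $\eta_0>0$ such that the following hold for $|\Im k|\le\eta_0$ and $\tau\ge0$. First,
\begin{equation}
\|e^{\tau L}(I-P)\|\le C\mu e^{-\beta'\tau},\qquad\text{and}\qquad
\|e^{\tau L}\|\le C\mu e^{-\beta'\tau}\ \text{ if }\Re k\notin\Omega_0 .
\label{eq:fast}
\end{equation}
Second, there is a uniformly bounded Borel family $J(k)=P(k)J(k)$ with $J\Pi P=P$. Third, for $\nu\in[\gamma,\gamma']$ and $0<\sigma\le1$ there is a Borel family of projections $P_\nu(k)=P_\nu(k)P(k)$, commuting with $L(k)$, such that
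\begin{equation}
\|e^{-\tau L}P_\nu\|\le C\sigma^{1-j}\langle k\rangle^{-q}e^{(\nu+\sigma)\tau},\qquad
\|e^{\tau L}(I-P_\nu)\|\le C\sigma^{1-j}\mu e^{-(\nu-\sigma)\tau}.
\label{eq:overlap}
\end{equation}
\end{lemma}

\begin{proof}
For real $k\notin\Omega_0$, conditions (a) and (b) give $\|e^{\tau L(k)}\|\le C\mu e^{-\beta\tau}$. The perturbation $L(k+i\eta)-L(k)$ has norm at most $C|\eta|\langle k\rangle^q$ for $|\eta|\le1$. Its product with $e^{\tau L(k)}$ is therefore at most $C|\eta|(1+\tau^{-\theta})e^{-\beta\tau}$. Since $\theta<1$, for small $|\eta|$ the Duhamel series converges with weight $e^{\beta'\tau}$ and gives the second bound in~\eqref{eq:fast}.

Next choose $\tau_1$ so that $\|e^{\tau_1L}(I-P)\|\le\frac12e^{-\beta'\tau_1}$ on $\overline\Omega$. By continuity this holds without the factor $\frac12$ on a complex neighbourhood. Iteration gives the first bound in~\eqref{eq:fast}, because $\mu$ is bounded below for bounded $k$. By compactness, $\Pi$ is uniformly bounded below on the range of $P$ in a smaller neighbourhood. Let $J$ be the orthogonal projection onto the range of $\Pi P$, followed by the inverse of this restriction of $\Pi$.

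It remains to prove~\eqref{eq:overlap} within the slow block, where $k$ is bounded. Suppose first that no eigenvalue in Definition~\ref{def:index} splits. Near each $k_0\in\overline\Omega$ the slow block is a direct sum, with bounded projections, of
\begin{itemize}
\item a block on which $\|e^{-\tau L}\|\le Ce^{\gamma\tau}$,
\item a block on which $\|e^{\tau L}\|\le Ce^{-\gamma'\tau}$, and
\item blocks with one eigenvalue $\lambda(k)$, on which $(L-\lambda)^j=0$.
\end{itemize}
Let $P_\nu$ project onto the first block and those of the last kind with $\Re\lambda>-\nu$. Then~\eqref{eq:overlap} follows from $(1+\tau)^{j-1}\le C\sigma^{1-j}e^{\sigma\tau}$. Finitely many such neighbourhoods cover $\overline\Omega$.

Otherwise $j=m$. Among the lines $\Re z=-\nu-l\sigma/(m+1)$, $l=0,\ldots,m$, choose the first that is at distance at least $\sigma_1=\sigma/(2m+2)$ from all the eigenvalues. Let $P_\nu$ project onto the eigenvalues to its right. Represent $e^{-\tau L}P_\nu$ by the Cauchy integral over the boundary of the union of the discs of radius $\sigma_1$ about those eigenvalues. This contour has length at most $C\sigma$, does not cross the line, and stays at distance at least $\sigma_1$ from every eigenvalue. By Cramer's rule the resolvent there is at most $C\sigma^{-m}$, which gives the first bound. The eigenvalues to the left give the second in the same way.
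\end{proof}

\subsection{Sweep the cut-off through the spectrum}

We now prove Proposition~\ref{thm:lin}, working at each wavenumber with $L=L(k+i\eta)$. Take $\sigma=T^{-1/2}$. Let $\nu(t)$ be $\varphi'(t)$ rounded down to the grid $\gamma+\sigma\mathbb Z$, and write $Q_t=P_{\nu(t)}$. Define
\[
\Gamma(t,t')=\begin{cases}e^{(t-t')L}(I-Q_t),&t'\le t,\\-e^{(t-t')L}Q_t,&t'>t.\end{cases}
\]
With $\tau=t-t'$, we have exactly $\varphi(t)-\varphi(t')=\varphi'(t)\tau-(\gamma'-\gamma)\tau^2/(2T)$. Hence~\eqref{eq:overlap} gives
\begin{equation}
e^{\varphi(t)-\varphi(t')}\|\Gamma(t,t')\|\le CT^{(j-1)/2}\mu(|\tau|,k)
\exp\Big(\frac{2|\tau|}{\sqrt T}-\frac{(\gamma'-\gamma)\tau^2}{2T}\Big).
\label{eq:gauss}
\end{equation}
This Gaussian bound is what replaces the spectral gap. Its right-hand side is at most $CT^{(j-1)/2}$, and after multiplication by $\langle k\rangle^q$ its integral in $\tau$ is at most $CT^{j/2}$. Likewise,
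\[
e^{\varphi(t)}\|e^{tL}Q_t\|\le CT^{(j-1)/2}\langle k\rangle^{-q}.
\]
Now define
\begin{align*}
\Xi(t,t')&=\Gamma(t,t')-e^{tL}Q_tJ\Pi e^{-t'L}(I-P),\\
\cG_\eta(c,g)(t)&=e^{tL}Q_tJc+\int_{-T}^0\Xi(t,t')g(t')\,dt'.
\end{align*}
By~\eqref{eq:fast}, the second term of $\Xi$, multiplied by $e^{\varphi(t)-\varphi(t')}$, is at most $CT^{(j-1)/2}\langle k\rangle^{-q}e^{-(\beta'-\gamma')|t'|}$. The Plancherel theorem and Minkowski's inequality give~\eqref{eq:Gbound}.

The extended solution $v$ satisfies the variation of constants formula with zero past and with forcing $\tilde g$, equal to $g$ plus the impulse $v(-t_0)$ at time $-t_0$. Fix $t$. Integrating $Q_tv$ backward from time zero, and $(I-Q_t)v$ forward, gives
\[
v(t)=e^{tL}Q_tPv(0)+\int_{-T}^0\Gamma(t,t')\tilde g(t')\,dt'.
\]
Also $Pv(0)=J\Pi v(0)-J\Pi(I-P)v(0)$, and $(I-P)v(0)=\int_{-T}^0e^{-t'L}(I-P)\tilde g(t')\,dt'$. Consequently,
\[
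v(t)-\cG_\eta(\Pi v(0),g)(t)=\Xi(t,-t_0)v(-t_0).
\]
The bounds on $\Xi$ and $\varphi(-t_0)\le-\gamma t_0$ give~\eqref{eq:Gerror}. All the bounds on symbols are uniform in $\eta$, so the same argument applies to families. This completes the proof of Proposition~\ref{thm:lin}.

\section{A slow manifold emerges in every open domain}
\label{sec:main}

This section constructs the nonlinear manifold. Let $|u|_X$ be the $H^{s+q}$ norm of $u$ on the unit ball $B(X,1)$ about a station $X$. Let $\EE$ be the Banach space of fields with $\sup_X|u|_X<\infty$. For a positive weight $\rho$ write
\[
\|u\|_{\rho,D}^2=\sum_{|\alpha|\le s+q}\int_D\rho^2|\partial_x^\alpha u|^2\,dx,
\]
omitting $D$ when $D=\RR^d$. A prime again means that $s$ replaces $s+q$.

A \emph{solution} of~\eqref{eq:pde} is continuous in time with values in $H^{s+q}_{\rm loc}(\XX)$, and satisfies the PDE weakly, the test functions taking values in the domain of $\fL_0^*$. No boundary conditions are imposed. A solution is \emph{$\eps$-small} if $|u(t)|_X\le\eps$ at all times whenever $B(X,1)\subset\XX$. By the Sobolev embedding there is $C_s$ such that the argument of $f$ has norm less than $C_s\eps$ on $B(X,1)$ whenever $|u|_X\le2\eps$.

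\begin{assumption}\label{ass:non}
Let $N\ge1$ and $\eps,\ell>0$. On the ball of radius $C_s\eps$ about the origin, $f$ has $N+s+1$ bounded continuous derivatives, $f(0)=0$, and $\eps^{r-1}\|D^rf\|\le\ell$ for $1\le r\le s+1$. Set $\kappa=\ell^{1/j}$.
\end{assumption}

For a smooth nonlinearity of order $p$ we may take $\ell=O(\eps^{p-1})$. A small linear term may be included in $f$, and adds its size to $\ell$.

\begin{proposition}[existence and emergence]\label{thm:main}
Under Assumptions~\ref{ass:lin} and~\ref{ass:non} there are $K,C>0$, independent of $f$, $\eps$ and $\ell$, with the following property. For each horizon $1\le T\le K\kappa^{-2}$ there is a map $h:\Pi\EE\to\EE$ such that, with $\Lambda=CT^{(j+1)/2}$:
\begin{enumerate}
\item The map $h$ is $C^N$, commutes with translations, and has $h(0)=0$ and $\Pi h(c)=c$. The field $h(c)$ on $B(X,1)$ depends only on $c$ in $B(X,\Lambda)$. For every weight with $|\nabla\log\rho|\le dT^{-j/2}$,
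\[
\|h(c)-h(\tilde c)\|_\rho\le CT^{(j-1)/2}\|c-\tilde c\|_\rho .
\]
\item For every open $\XX$, every $\eps$-small solution on $\XX\times[0,t]$, and every station with $B(X,\Lambda)\subset\XX$,
\begin{equation}
|u(t)-h(\Pi u(t))|_X\le C\eps\,T^Ce^{-\gamma\min(t,T)}.
\label{eq:emerge}
\end{equation}
\end{enumerate}
\end{proposition}

With the largest horizon, the error after transients is $C\eps\kappa^{-C}\exp(-\gamma K\kappa^{-2})$. When $j=1$ the Lipschitz constant is independent of $T$, and a station at distance $\Lambda$ from the boundary permits a horizon proportional to $\min(\Lambda,\ell^{-2})$.

\subsection{Cut off the amplitude}

Choose $0\le\zeta\in C_c^\infty(B(0,1))$ of integral one. Choose a smooth function $\Theta$ equal to one on $[0,1]$ and to zero on $[2,\infty)$. Define
\[
F[u](x)=\int\zeta(x-X)\,\Theta\big(|u|_X^2/\eps^2\big)\,f[u](x)\,dX,
\]
the integrand being zero where $\Theta$ is zero. Then $F[0]=0$, and $F[u]=f[u]$ at $x$ whenever $|u|_X\le\eps$ for all $|X-x|\le1$. Thus the cut-off does not alter the equation for $\eps$-small solutions.

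On the unit ball, $H^s$ is an algebra that embeds in the continuous functions. So, by the chain rule and Assumption~\ref{ass:non}, $u\mapsto f[u]$ is $C\ell$-Lipschitz from $H^{s+q}$ to $H^s$ on the set $|u|_X\le2\eps$, and its size there is at most $C\ell\eps$. It also has $N$ bounded derivatives, the last being Lipschitz. Multiplication by $\Theta(|u|_X^2/\eps^2)$ makes these properties global, and $F$ inherits them. The Cauchy--Schwarz inequality in $X$ gives
\begin{equation}
\|F[u]-F[v]\|'_{\rho,D_1}\le C\ell\|u-v\|_{\rho,D_2}
\label{eq:Flip}
\end{equation}
whenever $D_2$ contains the $2$-neighbourhood of $D_1$ and $|\nabla\log\rho|\le d$ on $D_2$.

\subsection{Neighbouring windows couple weakly}

Work first about the station $X=0$. Set $R=MT^{j/2}$, with a constant $M\ge1$ chosen below. Take real $\chi_0\in C_c^\infty((-R,R)^d)$, the dilation by $R$ of a fixed function, such that the windows $\chi_n(x)=\chi_0(x-Rn)$ satisfy $\sum_{n\in\mathbb Z^d}\chi_n^2=1$. Define
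\[
\mathcal I=\big\{n:|n|\le\sqrt{\gamma T}+\sqrt d\,\big\},\qquad
D=B\big(0,R(\sqrt{\gamma T}+2\sqrt d+2)\big),\qquad
\psi(x)=-|x|^2/R^2 .
\]
The ball $D$ contains the $2$-neighbourhood of the support of each $\chi_n$, $n\in\mathcal I$. On $D$ we have $|\nabla\psi|\le C/M$, and we require $M$ so large that this is at most $\min(1,\eta_0)$.

Let $\psi_n$ be the affine function tangent to $\psi$ at $Rn$, and let $\eta_n=\nabla\psi_n$. Then $|\psi-\psi_n|\le d$ on the support of $\chi_n$, and $e^{\psi_n}\fL e^{-\psi_n}=\fL^{\eta_n}$. For a field $W$ on $D$ define the forcing of window $n$ by
\[
g_n[W]=e^{\psi_n}\big(\chi_nF[W]+[\chi_n,\fL]W\big).
\]
The commutator $[\chi_n,\fL]=\chi_n\fL-\fL\chi_n$ is the coupling between windows. It has order $q$, and its coefficients and their derivatives are at most $C/R$.

Consider bounded measurable $W:[-T,0]\to H^{s+q}(D)$, with norm $\tn W_D=\sup_te^{\varphi(t)}\|W(t)\|_{e^\psi,D}$. For a mean field $c$ on $D$ define
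\begin{equation}
\cT(W,c)=\Re\sum_{n\in\mathcal I}\chi_ne^{-\psi_n}\,\cG_{\eta_n}\big(e^{\psi_n}\chi_nc,\ g_n[W]\big).
\label{eq:T}
\end{equation}
The windows have bounded overlap, and on each of them the weights $e^\psi$ and $e^{\psi_n}$ give uniformly equivalent norms. Therefore~\eqref{eq:Gbound}, for the family $\mathcal I$, and~\eqref{eq:Flip} give
\[
\tn{\cT(W,c)-\cT(\tilde W,\tilde c)}_D\le C_1T^{(j-1)/2}\|c-\tilde c\|_{e^\psi,D}+C_1T^{j/2}(\ell+R^{-1})\tn{W-\tilde W}_D,
\]
with $C_1$ independent of $M$. Here $T^{j/2}(\ell+R^{-1})\le K^{j/2}+1/M$. Fix $M$ large and $K$ small so that $C_1(K^{j/2}+1/M)\le\frac12$. Then $\cT(\cdot,c)$ is a contraction.

\subsection{There exists a manifold}

Let $W(c)$ be the fixed point. Then $W(0)=0$ and
\begin{equation}
\tn{W(c)-W(\tilde c)}_D\le CT^{(j-1)/2}\|c-\tilde c\|_{e^\psi,D}.
\label{eq:Wlip}
\end{equation}
On the bounded sets $D$ and $[-T,0]$ the weighted norms are equivalent to the unweighted ones, so $\cT$ is as smooth as $F$. By the uniform contraction principle, $W(c)$ has $N$ bounded derivatives, the last being Lipschitz, with bounds that may depend on $T$ and $f$.

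Let $W^X(c)$ be the result of the same construction centred at the station $X$. It is continuous in $X$ in local norms, because translation is. Average over stations to define the \emph{reconstructed history}, and hence the manifold:
\begin{align*}
\cU(c)(x,t)&=R^{-d}\int\zeta\Big(\frac{x-X}R\Big)W^X(c)(x,t)\,dX,\\
h(c)&=c+(I-\Pi)\,\cU(c)(\cdot,0).
\end{align*}
The smoothness of $W^X$ is uniform in $X$. So $c\mapsto\cU(c)(t)$ is $C^N$ into $\EE$, uniformly in $t$. It commutes with translations, and it is local with radius $CR\sqrt T$, which we make less than $\Lambda$.

Let $|\nabla\log\rho|\le dT^{-j/2}=dM/R$. On $B(X,R)$ the Gaussian weight centred at $X$ is at least $e^{-1}$, and $\rho$ is comparable to $\rho(X)$. The Cauchy--Schwarz inequality in $X$ and~\eqref{eq:Wlip} bound $\|\cU(c)(t)-\cU(\tilde c)(t)\|_\rho^2$ by
\[
CT^{j-1}e^{2\gamma'|t|}R^{-d}\iint\rho(X)^2e^{-2|x-X|^2/R^2}\sum_{|\alpha|\le s+q}|\partial_x^\alpha(c-\tilde c)(x)|^2\,dx\,dX .
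\]
Since $\rho(X)\le\rho(x)e^{dM|x-X|/R}$, integration in $X$ gives
\begin{equation}
\|\cU(c)(t)-\cU(\tilde c)(t)\|_\rho\le CT^{(j-1)/2}e^{\gamma'|t|}\|c-\tilde c\|_\rho .
\label{eq:Ulip}
\end{equation}
The case $t=0$ completes the proof of Part~1 of Proposition~\ref{thm:main}.

\subsection{The manifold emerges}

Set $t_0=\min(t,T)$, and shift time so that the present is zero. Keep the solution $u$ on $[-t_0,0]$, and replace it by zero at earlier times. Let $c=\Pi u(0)$, and suppose that $\XX$ contains the $2$-neighbourhood of $D$.

On $[-t_0,0]$ each compactly supported field $v_n=e^{\psi_n}\chi_nu$, $n\in\mathcal I$, solves $\partial_tv_n=\fL^{\eta_n}v_n+g_n[u]$. It does so weakly, and hence in the mild sense at each wavenumber \citep{Ball77}. As $u$ is real,
\[
u-\cT(u,c)=\Big(1-\sum_{n\in\mathcal I}\chi_n^2\Big)u+\Re\sum_{n\in\mathcal I}\chi_ne^{-\psi_n}\big(v_n-\cG_{\eta_n}(\Pi v_n(0),g_n[u])\big).
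\]
The first term is supported where $|x|\ge R\sqrt{\gamma T}$, and there $e^\psi\le e^{-\gamma T}$. The second is bounded by~\eqref{eq:Gerror}. The volume of $D$ is at most $CT^C$, so $\tn{u-\cT(u,c)}_D\le C\eps T^Ce^{-\gamma t_0}$. Since $\cT$ contracts by one half, $\tn{u-W(c)}_D$ is at most twice as large.

The same holds for the construction centred at any station within distance $R+1$ of $X$, provided $B(X,\Lambda)\subset\XX$ and the constant in $\Lambda$ is large enough. Averaging over these stations gives
\begin{equation}
|u(t')-\cU(c)(t')|_X\le C\eps\,T^Ce^{\gamma'|t'|-\gamma t_0},\qquad -T\le t'\le0 .
\label{eq:Uerror}
\end{equation}
Finally, $u(0)-h(c)=(I-\Pi)(u(0)-\cU(c)(0))$. This proves Part~2 of Proposition~\ref{thm:main}.

\paragraph{The mean field obeys a closed equation}
Suppose that $\Pi\fL_0$ is bounded, as it is when $\Pi$ is a spectral projection of $\fL_0$. Apply $\Pi$ to~\eqref{eq:pde}, and use~\eqref{eq:emerge} and~\eqref{eq:Flip}. At stations farther than $\Lambda+3$ from the boundary,
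\[
\partial_tc=\Pi\big(\fL h(c)+F[h(c)]\big)+O\big(\eps T^Ce^{-\gamma\min(t,T)}\big)\quad\text{in }H^{s-1}(B(X,1)).
\]
This remainder is bounded in advance, without knowledge of higher derivatives of the solution.

\section{A closed model predicts for long times}
\label{sec:model}

This section compares solutions of the PDE with solutions on a manifold. Take $\XX=\RR^d$, which includes periodic domains of every size, and fix $T=K\kappa^{-2}$.

Choose an even real $\chi\in C_c^\infty(\Omega)$ equal to one near $\Omega_0$. Let $\cS$ be the Fourier multiplier $\chi(k)P(k)$, a mode filter as used by \citet{Schneider94}. It only defines the amplitude $\cS u$; the PDE is unchanged. Let $\EE_c$ be the closure in $\EE$ of the image under $\cS$ of the uniformly local $H^s$ fields. On $\EE_c$ the operator $\fL$ acts as the bounded multiplier $\tilde\chi LP$, where $\tilde\chi\in C_c^\infty(\Omega)$ equals one on the support of $\chi$.

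\begin{proposition}[closed model]\label{thm:model}
Under Assumptions~\ref{ass:lin} and~\ref{ass:non}, for all small enough $\ell$, there is a $C^N$ diffeomorphism $\cH$ of $\EE$, commuting with translations and fixing zero, such that every $\eps$-small solution on $\RR^d\times[0,t]$ satisfies
\begin{equation}
\sup_X|u(t)-\cH(\cS u(t))|_X\le\Delta(t):=C\eps\kappa^{-C}e^{-\gamma\min(t,T)}.
\label{eq:band}
\end{equation}
Suppose also that
\begin{equation}
\|e^{\tau L(k)}\|\le C(1+\tau)^{j-1}\quad\text{for }k\in\RR^d,\ \tau\ge0 .
\label{eq:growth}
\end{equation}
For $0\le t_1\le t$, let $a$ solve the differential equation on $\EE_c$
\begin{equation}
\partial_ta=\fL a+\cS F[\cH(a)],\qquad a(t_1)=\cS u(t_1).
\label{eq:model}
\end{equation}
Then $\sup_X|u(t)-\cH(a(t))|_X\le C\Delta(t_1)e^{C\kappa(t-t_1)}$.
\end{proposition}

Thus the $C^N$ manifold $\cH(\EE_c)$ carries an autonomous flow. If $t_1\ge T$, then the flow tracks the solution for a time $\kappa^{-3}/C$ with error at most $\eps\exp(-\kappa^{-2}/C)$.

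\begin{proof}
Use the weights $\rho_X(x)=\langle T^{-j/2}(x-X)\rangle^{-d}$ and the norm $\|u\|_*=\sup_X\|u\|_{\rho_X}$. This norm lies between $C^{-1}$ and $CT^C$ times the norm of $\EE$. Estimates~\eqref{eq:Flip} and~\eqref{eq:Ulip} hold for these weights. A Fourier multiplier $b(k)$ has norm at most
\begin{equation}
C\sum_{|\alpha|\le d}T^{-j|\alpha|/2}\sup_k\|\partial_k^\alpha b(k)\|
\label{eq:mult}
\end{equation}
for each of them. Indeed, for the reciprocal weight this follows from the Plancherel theorem and the Leibniz rule, and duality gives the rest.

The symbol of $e^{\tau\fL}(I-\cS)$ is $(1-\chi)e^{\tau L}+\chi e^{\tau L}(I-P)$. By~\eqref{eq:fast} and Cauchy's estimates, its derivatives up to order $d$ are at most $C\mu e^{-\beta'\tau}$. Hence
\begin{equation}
\|e^{\tau\fL}(I-\cS)g\|_*\le Ce^{-\beta'\tau}\min\big\{\|g\|_*,\ (1+\tau^{-\theta})\|g\|'_*\big\}.
\label{eq:filtered}
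\end{equation}
This decay is faster than the backward growth in~\eqref{eq:Ulip}. Define
\[
\cN(u)=\int_{-T}^0e^{-t'\fL}(I-\cS)F[\cU(\Pi u)(t')]\,dt',
\]
the integral being taken in any one of the weighted spaces. The map $\cN$ is $C^N$ on $\EE$. By~\eqref{eq:Flip}, \eqref{eq:Ulip} and~\eqref{eq:filtered}, its Lipschitz constant in $\|\cdot\|_*$ is at most $C\ell T^{(j-1)/2}\le C\kappa\le\frac12$. So $\cH=(I-\cN)^{-1}$ is a $C^N$ diffeomorphism with Lipschitz constant at most two.

The variation of constants formula holds for $u$ in the weighted spaces: apply it to $u$ times a wide spatial cut-off, and let the width tend to infinity. Shifting time and extending by zero as before,
\begin{align*}
u(0)-\cN(u(0))-\cS u(0)={}&e^{t_0\fL}(I-\cS)u(-t_0)\\
&+\int_{-T}^0e^{-t'\fL}(I-\cS)\big(F[u(t')]-F[\cU(\Pi u(0))(t')]\big)\,dt'.
\end{align*}
By~\eqref{eq:Uerror} and~\eqref{eq:filtered} the right-hand side has norm at most $C\eps T^Ce^{-\gamma t_0}$. Applying $\cH$ gives $\|u(t)-\cH(\cS u(t))\|_*\le\Delta(t)$ in the original time, and hence~\eqref{eq:band}.

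The vector field in~\eqref{eq:model} is globally Lipschitz on $\EE_c$, so $a$ exists for all time. The difference $z=\cS u-a$ satisfies
\[
z(t)=\int_{t_1}^te^{(t-t')\fL}\cS\big(F[u(t')]-F[\cH(a(t'))]\big)\,dt',
\]
and $\|u-\cH(a)\|_*\le\Delta(t_1)+2\|z\|_*$ after time $t_1$. Differentiate the Duhamel formula in $k$ and use~\eqref{eq:growth}: for bounded $k$ this gives $\|\partial_k^\alpha e^{\tau L}\|\le C(1+\tau)^{j-1+j|\alpha|}$. Since $\ell=\kappa^j$ and $T^{-j/2}\le C\kappa^j$, estimate~\eqref{eq:mult} gives
\[
\ell\,\|e^{\tau\fL}\cS g\|_*\le C\kappa(1+\kappa\tau)^{j-1+jd}\|g\|'_*\le C\kappa e^{\kappa\tau}\|g\|'_* .
\]
Therefore $\|z(t)\|_*\le C\kappa\int_{t_1}^te^{\kappa(t-t')}(\Delta(t_1)+\|z(t')\|_*)\,dt'$, and Gronwall's inequality completes the proof.
\end{proof}

\begin{example}[heat exchanger continued]
Add any smooth quadratic reaction to Example~\ref{eg:he}. Then $j=1$, $\ell=O(\eps)$, and~\eqref{eq:growth} holds. After transients, and away from the ends, the mean temperature determines the temperature difference to within $\exp(-\eps^{-2}/C)$. On the line, the model~\eqref{eq:model} has such accuracy for times of order $\eps^{-3}$.
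\end{example}

\subsection{Application: pattern formation in any dimension}
\label{sec:sh}

Consider the Swift--Hohenberg PDE $\partial_tu=-(1+\nabla^2)^2u+ru-u^3$ on $\RR^d$, for small $r>0$, and put $ru$ in the nonlinearity. Assumption~\ref{ass:lin} holds with $\UU=\RR$, $\Pi=P=I$, $q=3$, $\theta=\frac34$, $\beta=\frac1{16}$, and
\[
\Omega=\big\{k:\big||k|^2-1\big|<\tfrac12\big\},\qquad
\Omega_0=\big\{k:\big||k|^2-1\big|\le\tfrac14\big\}.
\]
Here $j=1$ and~\eqref{eq:growth} holds. Solutions of size $\eps=O(\sqrt r)$ have $\ell=O(r)$. By Proposition~\ref{thm:model}, after a transient, the Fourier modes near the critical sphere determine any such solution to within $\exp(-r^{-2}/C)$. Equation~\eqref{eq:model} then predicts it for times of order $r^{-3}$, provided the solution stays of this size. The Ginzburg--Landau time scale is $r^{-1}$. No preferred direction or modulation ansatz is needed.

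\section{No closure is more accurate}
\label{sec:sharp}

This section establishes that the exponents above are optimal.

\begin{proposition}[optimality]\label{thm:sharp}
Let $j,N\ge1$ and $p\ge N+3$ be integers. There is a reaction--diffusion system~\eqref{eq:pde}, with $d=1$, with $\UU$ finite dimensional, and with $f=f(u)$ of class $C^{p-1}$ and homogeneous of degree $p$, that has the following properties.
\begin{enumerate}
\item It satisfies Assumption~\ref{ass:lin} with index $j$, the bound~\eqref{eq:growth}, and Assumption~\ref{ass:non} with $s=1$ and $\ell=C\eps^{p-1}$.
\item For every small $\eps$ it has two $\eps$-small solutions $u,\tilde u$ on $\RR\times(-\infty,t_*]$, where $0<t_*\le C\kappa^{-3}$, such that $\Pi u(0)=\Pi\tilde u(0)$ and, for every $X$,
\[
|u(0)-\tilde u(0)|_X\ge\eps\exp(-C\kappa^{-2}),\qquad
|\Pi u(t_*)-\Pi\tilde u(t_*)|_X\ge\eps/C .
\]
\end{enumerate}
Every spatial derivative of both solutions is $O(\eps)$, and Part~2 also holds with $\cS$ in place of $\Pi$. Here constants may depend on $j$ and $p$.
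\end{proposition}

Suppose that some map $h$, continuous or not, has $|u(t)-h(\Pi u(t))|_X\le C'e^{-\gamma t}+\Delta$ for all $\eps$-small solutions of this system. Start $u$ and $\tilde u$ arbitrarily far in the past. Since their mean fields agree at time zero, $\Delta\ge\frac12\eps\exp(-C\kappa^{-2})$. In particular $\Delta=0$ is impossible, so the filter in the argument of \citet{Roberts15} cannot simply be dropped. Likewise, every prediction made from the mean field at time zero is wrong by order $\eps$ at time $t_*$ for one of the two solutions.

The idea is to push a wave up the slow spectrum, from wavenumber zero to one, in $n$ steps that each last a time $n$. There it decays at the same rate as a fast mode, into which it is rotated. The mean field then holds no trace of the wave, whose amplitude is still at least $\exp(-Cn^2)$. Throughout, $n$ is a large even integer, $\delta=1/n$, and $\tau=\delta t$. A function is \emph{fixed} if it is smooth and independent of $n$.

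\subsection{Autonomous variables supply the pulses}

Choose smooth non-negative functions $\vartheta_0$, $\vartheta$ and $E$ such that
\begin{itemize}
\item $\vartheta_0$ has support in $(0,\frac14)$ and integral one;
\item $\vartheta$ has support in $(\frac12,\frac34)$ and integral $\pi/2$;
\item $E\le1$ has support in $(\frac14,\frac78)$ and equals one on $[\frac12,\frac34]$.
\end{itemize}
Let $\Sigma$ solve $\Sigma'=S(\Sigma)$ with $\Sigma(0)=0$, where the smooth function $S$ equals one on $[-2,2]$, is positive on $(-3,3)$, and vanishes at $\pm3$. Thus $\Sigma$ is bounded and increasing, and $\Sigma(\tau)=\tau$ on $[-2,2]$. Define the spatially constant \emph{drivers}
\[
b=\delta,\quad\omega=e^{i\pi\tau},\quad s_1=\Sigma(\tau),\quad s_2=\Sigma(\tau-n),\quad
y=\delta\sum_{l=0}^{n-1}\int_{-\infty}^{\tau-l}\vartheta_0,
\]
and also the steady wave $z=e^{i\delta x}$.

For any $\varpi\in C_c^\infty(0,\frac78)$, the sum of $\varpi(\tau-l)$ over the even, or over the odd, $l\in[0,n)$ is a fixed function of $(\omega,s_1,s_2)$. Indeed, it is the product of a $2$-periodic function of $\tau$ and the gate $G(s_1)(1-G(s_2))$, where $G$ is smooth, zero below $-\frac18$, and one above $0$. The gate changes only while the pulses vanish. Also $\varpi(\tau-n)=\varpi(s_2)$ and $\varpi(\tau-n-1)=\varpi(s_2-1)$. In particular, the drivers solve a fixed autonomous ODE in $\tau$, so all their $\tau$-derivatives are fixed functions of the drivers.

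\subsection{A wave climbs the spectrum}

Introduce complex fields $w=(w_0,w_1,w_2)$. Let $\cD$ act as $\partial_t-\frac12(\partial_x^2-1)$ on $w_2$, and as $\partial_t-\partial_x^2$ on every other variable. Set $w=(1,0,0)$ for $\tau\le0$.

In step $l$, that is for $l\le\tau\le l+1$ with $0\le l<n$, let $e\in\{0,1\}$ be the parity of $l$ and solve
\begin{equation}
\cD\begin{bmatrix}w_e\\w_{1-e}\end{bmatrix}
=\delta\begin{bmatrix}0&-\vartheta\bar z\\\vartheta z&(2y-b)E\end{bmatrix}
\begin{bmatrix}w_e\\w_{1-e}\end{bmatrix},\qquad\cD w_2=0,
\label{eq:step}
\end{equation}
with $\vartheta$ and $E$ evaluated at $\tau-l$. In the last step, $n\le\tau\le n+1$, solve
\[
\cD w_0=-\delta\vartheta(\tau-n)w_2,\qquad\cD w_1=0,\qquad\cD w_2=\delta\vartheta(\tau-n)w_0 .
\]
Thereafter $\cD w=0$.

Suppose that at the start of step $l<n$ only $w_e$ is non-zero, and it is a multiple of $e^{il\delta x}$. Write $w_e=A_0e^{il\delta x}$ and $w_{1-e}=A_1e^{i(l+1)\delta x}$. On the support of $E$ we have $y=(l+1)\delta$, so $\delta(2y-b)=(l+1)^2\delta^2-l^2\delta^2$. On the support of $\vartheta$, equation~\eqref{eq:step} is therefore
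\[
\dot A_0=-l^2\delta^2A_0-\delta\vartheta A_1,\qquad
\dot A_1=-l^2\delta^2A_1+\delta\vartheta A_0 .
\]
The decay rates are equal, and the rotation is through exactly $\pi/2$. So at the end of the step only $w_{1-e}$ is non-zero, with wavenumber $(l+1)\delta$. By induction, at $\tau=n$ only $w_0$ is non-zero, with wavenumber one. At that wavenumber both $w_0$ and $w_2$ decay at rate one, so the last step rotates $w_0$ exactly into $w_2$. All the decay rates involved lie in $[0,1]$. Hence $|w|$ is independent of $x$, and
\begin{equation}
e^{-t}\le|w|\le1\quad\text{for }t\ge0,\qquad
w_0=w_1=0\quad\text{for }\tau\ge n+\tfrac34 .
\label{eq:wsize}
\end{equation}

We also need that $\cD^rw=\delta^rM_rw$ for every $r\ge1$, where the matrix $M_r$ is a fixed function of the drivers and $z$. For $r=1$ this is the definition of $w$. In step $l<n$, on the support of $E$, the operator $\cD$ acts on the amplitudes $(A_0,A_1)$ as $\delta\partial_\tau+l^2\delta^2+\delta(2y-b)Z$, where $Z=\diag(0,1)$ and $y$ is constant. In these amplitudes,
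\[
M_{r+1}=\partial_\tau M_r+M_rM_1+(2y-b)(ZM_r-M_rZ).
\]
So each entry of $M_r$ is a polynomial in $2y-b$ whose coefficients are fixed functions of $\tau-l$, supported within the support of $E$. Returning to the fields multiplies the off-diagonal entries by $z$ or $\bar z$. The last step is the same, without the commutator or the factors $z$. The claim follows from the previous subsection.

\paragraph{The hidden wave reappears}
Let the spatially constant variable $v$ solve
\[
\partial_\tau^jv=v+\vartheta(\tau-n-1)|w_2|^2,\qquad v=0\ \text{ for }\tau\le n+1 .
\]
It is the convolution of the source with $\sum_{l\ge0}\tau^{lj+j-1}/(lj+j-1)!$. This kernel and its derivatives lie between $0$ and $e^\tau$, and the kernel is at least $e^\tau/C$ for $\tau\ge1$. By~\eqref{eq:wsize}, $|w_2|^2\ge e^{-2n(n+2)}$ on the support of the source. Hence $v$ first reaches one at a time $t_2\le Cn^3$. Until then $\partial_\tau^rv$ is uniformly bounded for $r<j$: directly for $\tau\le n+3$, and by $Cv$ thereafter.

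\subsection{One system realises every scale}

Collect the variables into $V=(b,\omega,s_1,s_2,y,z,v,w)$, regarding complex variables as real pairs. Let $\tilde V$ be the same with $v=0$ and $w=0$. On spatially constant variables other than $w_2$ we have $\cD=\delta\partial_\tau$, and $\cD^jz=\delta^jb^jz$. So there is one fixed function $g$ such that
\[
\cD^jV=\delta^jg(V),\qquad\cD^j\tilde V=\delta^jg(\tilde V).
\]
For $t\le t_2$ and $r<j$, the fields $\cD^rV$ and $\cD^r\tilde V$ and each of their spatial derivatives are bounded uniformly in $n$. We may therefore take $g$ to have compact support.

The required system is for $u=(\xi,u_0,\ldots,u_{j-1})$, where $\xi$ is scalar and each $u_r$ has the same components as $V$:
\begin{equation}
\partial_t\xi=\partial_x^2\xi,\qquad
\cD u_r=u_{r+1}\quad(0\le r<j-1),\qquad
\cD u_{j-1}=\xi^pg(u_0/\xi).
\label{eq:system}
\end{equation}
The nonlinearity, extended by zero to $\xi=0$, is homogeneous of degree $p$ and smooth except at $(\xi,u_0)=0$. So it is $C^{p-1}$, and Assumption~\ref{ass:non} holds with $\ell=C\eps^{p-1}$.

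Let $\Pi$ delete the $w_2$ component of each $u_r$. On the range of $\Pi$ the symbol is $-k^2$ plus a constant nilpotent matrix with blocks of size $j$ (and one of size one). On the kernel it is $-\frac12(1+k^2)$ plus such a matrix. Hence~\eqref{eq:growth} holds, and Assumption~\ref{ass:lin} holds with index $j$ for
\[
P=\Pi,\quad q=1,\quad\theta=\tfrac12,\quad\beta=\tfrac1{20},\quad
\Omega=(-\tfrac12,\tfrac12),\quad\Omega_0=[-\tfrac14,\tfrac14].
\]

Take the constant $\xi=\delta^{j/(p-1)}$. Then $u_r=\xi\cD^rV$ and $\tilde u_r=\xi\cD^r\tilde V$ give two solutions of~\eqref{eq:system}, of size at most $C\xi$ for $t\le t_2$. Given a small $\eps$, choose the least even $n$ for which $C\xi\le\eps$. Then $\xi$ is comparable to $\eps$, and $\delta$ to $\kappa$.

Near $t_1=n(n+1)$ the fields $w_0$, $w_1$ and $v$ vanish identically. So $\Pi u(t_1)=\Pi\tilde u(t_1)$, whereas by~\eqref{eq:wsize} the $w_2$ components differ by at least $\xi e^{-n(n+1)}$. At time $t_2$ the $v$ components differ by $\xi$. The difference of the mean fields is then spatially constant, so $\cS$ preserves it. Shifting $t_1$ to zero completes the proof of Proposition~\ref{thm:sharp}.

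\paragraph{Two further consequences}
Replace $\xi^p$ in~\eqref{eq:system} by $\xi e^{-1/\xi^2}$, and choose $\xi$ by $e^{-1/\xi^2}=\delta^j$. The same construction shows that an exact closure also fails for a $C^\infty$ nonlinearity, in every neighbourhood of the origin.

When $\xi=0$, system~\eqref{eq:system} has solutions whose only non-zero component is a multiple of $w_2=e^{-t/2}$, or of $w_2=e^{-x}$ on $x>0$. Their mean field is zero. So the error cannot decay faster than exponentially in time, or in the distance to the boundary. For $j=1$, Proposition~\ref{thm:main} attains both of these orders.

\section{Conclusion}

For PDEs whose short waves are damped, small amplitude is enough for a macroscale description to emerge, in any open domain and any number of long dimensions. Proposition~\ref{thm:main} gives the error as $\exp(-K\kappa^{-2})$, Proposition~\ref{thm:model} gives the prediction time as $\kappa^{-3}$, and Proposition~\ref{thm:sharp} shows that neither exponent can be improved. The manifolds attract solutions to within this error, and are not asserted to be invariant.

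Some questions remain. The constants in the exponents do not match, and our bounds on the higher derivatives of the manifolds depend on the horizon. When eigenvalues split in several dimensions, the choice $j=m$ may be pessimistic for a given system. Lastly, the examples of section~\ref{sec:sharp} use nonlinearities that are not analytic. We do not determine whether a polynomial system, such as the Swift--Hohenberg PDE, attains the same lower bounds.

\begin{thebibliography}{99}
\raggedright

\bibitem[Agmon and Nirenberg(1967)]{AN67}
Agmon, S. and Nirenberg, L. (1967), Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, \emph{Comm. Pure Appl. Math.} 20, 207--229.

\bibitem[Ball(1977)]{Ball77}
Ball, J. M. (1977), Strongly continuous semigroups, weak solutions, and the variation of constants formula, \emph{Proc. Amer. Math. Soc.} 63, 370--373.

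\bibitem[Baudouin et~al.(2013)]{BBE13}
Baudouin, L., de Buhan, M. and Ervedoza, S. (2013), Global Carleman estimates for waves and applications, \emph{Comm. Partial Differential Equations} 38, 823--859.

\bibitem[Belin and Schneider(2026)]{BS26}
Belin, T. and Schneider, G. (2026), A Ginzburg--Landau approximation theorem for quasilinear pattern-forming systems in uniformly local Sobolev spaces, arXiv:2608.19035.

\bibitem[Bunder and Roberts(2021)]{BR21}
Bunder, J. E. and Roberts, A. J. (2021), Nonlinear emergent macroscale PDEs, with error bound, for nonlinear microscale systems, \emph{SN Appl. Sci.} 3; arXiv:1806.10297.

\bibitem[Debussche and Temam(1994)]{DT94}
Debussche, A. and Temam, R. (1994), Convergent families of approximate inertial manifolds, \emph{J. Math. Pures Appl.} 73, 489--522.

\bibitem[Eckhaus(1993)]{Eckhaus93}
Eckhaus, W. (1993), The Ginzburg--Landau manifold is an attractor, \emph{J. Nonlinear Sci.} 3, 329--348.

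\bibitem[Eden et~al.(2013)]{EKZ13}
Eden, A., Kalantarov, V. and Zelik, S. (2013), Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors, \emph{Russian Math. Surveys} 68, 199--226; arXiv:1108.0217.

\bibitem[Foias et~al.(1988)]{FMT88}
Foias, C., Manley, O. and Temam, R. (1988), Modelling of the interaction of small and large eddies in two dimensional turbulent flows, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 22, 93--118.

\bibitem[Hummel and Kuehn(2022)]{HK22}
Hummel, F. and Kuehn, C. (2022), Slow manifolds for infinite-dimensional evolution equations, \emph{Comment. Math. Helv.} 97, 61--132; arXiv:2008.10700.

\bibitem[Kato(1966)]{Kato66}
Kato, T. (1966), \emph{Perturbation Theory for Linear Operators}, Springer.

\bibitem[Kogelbauer(2026)]{Kog26}
Kogelbauer, F. (2026), Nonlinear hydrodynamic manifolds for a BGK equation with density-dependent collision rate, arXiv:2611.40664.

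\bibitem[Kostianko and Zelik(2018)]{KZ18}
Kostianko, A. and Zelik, S. (2018), Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions, \emph{Commun. Pure Appl. Anal.} 17, 285--317; arXiv:1702.08559.

\bibitem[Kostianko and Zelik(2019)]{KZ19}
Kostianko, A. and Zelik, S. (2019), Kwak transform and inertial manifolds revisited, arXiv:1911.00698.

\bibitem[Kuehn and Sulzbach(2026)]{KS26}
Kuehn, C. and Sulzbach, J.-E. (2026), Renormalized invariant manifolds, arXiv:2609.37005.

\bibitem[Lees and Protter(1961)]{LP61}
Lees, M. and Protter, M. H. (1961), Unique continuation for parabolic differential equations and inequalities, \emph{Duke Math. J.} 28, 369--382.

\bibitem[Mielke and Schneider(1995)]{MS95}
Mielke, A. and Schneider, G. (1995), Attractors for modulation equations on unbounded domains: existence and comparison, \emph{Nonlinearity} 8, 743--768.

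\bibitem[Roberts(2015)]{Roberts15}
Roberts, A. J. (2015), Macroscale, slowly varying, models emerge from the microscale dynamics in long thin domains, \emph{IMA J. Appl. Math.} 80, 1492--1518; arXiv:1310.1541.

\bibitem[Roberts and Bunder(2017)]{RB17}
Roberts, A. J. and Bunder, J. E. (2017), Slowly varying, macroscale models emerge from microscale dynamics over multiscale domains, \emph{IMA J. Appl. Math.} 82, 971--1012; arXiv:1612.02079.

\bibitem[Schneider(1994)]{Schneider94}
Schneider, G. (1994), Error estimates for the Ginzburg--Landau approximation, \emph{Z. Angew. Math. Phys.} 45, 433--457.

\bibitem[Zelik(2014)]{Zelik14}
Zelik, S. (2014), Inertial manifolds and finite-dimensional reduction for dissipative PDEs, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144, 1245--1327; arXiv:1303.4457.

\end{thebibliography}

\end{document}
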